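\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\dom}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\dt}{\frac{dt}{t}}

\begin{document}

\title{The $H^\infty$-calculus and sums of almost commuting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 47A60, 47D06}

\begin{abstract}
We extend the operator-valued functional calculus and the sum theorem of Kalton and Weis to operators which do not commute. The only requirement is that one commutator, taken along the positive real axis, be $r$-summable over the dyadic scales, where $r$ is determined by the type or cotype of the space. Earlier results needed power decay on a product of sectors. We show that our exponents are optimal on every $\ell_p$, $1<p<\infty$, and give an application to non-autonomous maximal regularity. Finally we construct on $L_p$, $p\ne2$, an operator of sectoriality angle $0$ whose $H^\infty$-angle is any prescribed number in $(0,\pi)$. It follows that the angle condition in the sum theorem cannot be relaxed, even on $L_p$.
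\end{abstract}

\maketitle

\section{Introduction}

Many regularity questions for evolution equations reduce to an inequality
\begin{equation}\label{sum}
\|Au\|+\|Bu\|\lesssim\|(A+B)u\|,\qquad u\in\dom(A)\cap\dom(B),
\end{equation}
for sectorial operators $A,B$ on a Banach space $X$. Following Da Prato and Grisvard \cite{DG} and Dore and Venni \cite{DV}, Kalton and Weis \cite[Theorem 6.3]{KW} proved \eqref{sum} when $A$ has an $H^\infty$-calculus, $B$ is R-sectorial, $\omega_H(A)+\omega_R(B)<\pi$, and the resolvents commute. They derived this from their main result \cite[Theorem 4.4]{KW}, which defines $F(A)$ for analytic functions $F$ with U-bounded range in the commutant of $A$.

For equations with variable coefficients the resolvents do not commute, and there are two classical substitutes. Let $(C,D)$ stand for $(A,B)$ or $(B,A)$. They are
\begin{itemize}
\item the condition of Labbas and Terreni \cite{LT},
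$$\|C(\lambda+C)^{-1}[C^{-1},(\mu+D)^{-1}]\|\lesssim(1+|\lambda|)^{a-1}|\mu|^{-1-b},\quad a<b;$$
\item the condition of Da Prato and Grisvard \cite{DG},
$$\|[C,(\mu+D)^{-1}](\lambda+C)^{-1}\|\lesssim(1+|\lambda|)^{-a}|\mu|^{-b},\quad a+b>1.$$
\end{itemize}
Here $\lambda$ and $\mu$ range over two sectors whose angles add up to more than $\pi$. Monniaux and Pr\"uss \cite{MP} extended the Dore--Venni theorem under the first condition. Pr\"uss and Simonett \cite{PS} extended the Kalton--Weis theorem under either one, and Roidos \cite{R} did so under a related set of power estimates. These are the strongest results known to us. In each of them the commutator is smaller, by a power of the spectral parameter, than scaling would suggest. Our aim is to find out exactly how much decay is needed.

We now describe our results. Let $X$ have type $p$ and cotype $q$; every space has type $1$ and cotype $\infty$. After the preliminaries of Section \ref{prelim}, we show in Section \ref{calculus} that $F(A)$ is bounded as soon as the commutator of $F(z)$ with $|z|(|z|+A)^{-1}$ is dominated by a function in $L_{q'}(dt/t)$.

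Sections \ref{comm} and \ref{sums} treat sums. We use the two conditions above only for $\lambda=\mu=t>0$, and we replace their right-hand sides by $c(t)t^{-2}$ and $c(t)t^{-1}$ respectively. Let $c_k$ be the supremum of $c$ over $[2^k,2^{k+1})$. Then $A+B$ is closed, and invertible after a shift, provided that
$$\sum_{k\ge0}c_k^{\,p}<\infty\ \text{ in the first case},\qquad \sum_{k\ge0}c_k^{\,q'}<\infty\ \text{ in the second}.$$
Thus $c(t)=(\log t)^{-1-\eta}$ suffices on any space, and $c(t)=(\log t)^{-1/2-\eta}$ on a Hilbert space, where earlier work needed $c(t)=t^{-\eta}$. The homogeneous version, Theorem \ref{sumthm}, gives \eqref{sum} itself and includes the commuting case $c=0$. We also study R-sectoriality and the $H^\infty$-calculus of the sum.

One might hope to dispense with decay and assume only that $c$ is small. In Section \ref{examples} we show that this is false, and that our summability conditions are exactly the right ones on each $\ell_p$. There we also show that $\omega_H(A)$ and $\omega_R(B)$ cannot be replaced by the angles of sectoriality. This involves the question, raised in \cite{CDMY} and again in \cite{KW}, whether $\omega_H(A)=\omega(A)$. Counterexamples were found by Kalton \cite{K} and, on closed subspaces of $L_p$, by Kalton, Lorist and Weis \cite{KLW}. We give one on $L_p$ itself, a case which to our knowledge was open.

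The unconditional expansions that we use come from \cite{KW}. In the commuting case Haak and Kunstmann \cite{HK} recently derived \eqref{sum} directly from Littlewood--Paley norms, and our first step is of the same kind. Approximate inverses and Yosida approximations are the standard tools of the non-commutative theory. What is new is that the error terms are kept inside an unconditional expansion, where they can be summed by type or cotype.

\section{Unconditional expansions}\label{prelim}

We follow the terminology of \cite{KW}; see also \cite{Ha,HNVW}. Sectorial operators are one-one and have dense domain and range. We write $\Sigma_\sigma=\{z\neq0:|\arg z|<\sigma\}$ and $\Gamma_\sigma$ for its positively oriented boundary. The symbol $\oint$ means $\frac1{2\pi i}\int$, and $R_z=(z-A)^{-1}$. The space $H_0^\infty(\Sigma_\sigma)$ consists of the bounded analytic functions with power decay at $0$ and $\infty$.

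Let $(\epsilon_k)$ be a Rademacher sequence. A family of operators is \emph{R-bounded} if $\E\|\sum\epsilon_kT_kx_k\|\lesssim\E\|\sum\epsilon_kx_k\|$, and \emph{U-bounded} with constant $U$ if
$$\sum|\langle T_kx_k,x_k^*\rangle|\le U\max_\pm\Big\|\sum\pm x_k\Big\|\max_\pm\Big\|\sum\pm x_k^*\Big\|,$$
for all finite choices of $T_k$ in the family. The first property implies the second. Both are stable under sums and bounded scalar multiples, and the first also under products and closed absolutely convex hulls. The angles of sectoriality, U-sectoriality, R-sectoriality and of the $H^\infty$-calculus are denoted $\omega,\omega_U,\omega_R,\omega_H$. We quote three facts from \cite[Lemma 3.4, Proposition 5.1, Theorem 5.3]{KW}.
\begin{enumerate}
\item[(F1)] Let $F$ be bounded and analytic on $\Sigma_\rho$ and $0<\rho_0<\nu<\rho$. If the sets $\{F(2^kse^{\pm i\nu})\}_{k\in\mathbb Z}$ are R-bounded uniformly in $s>0$, then $F(\Sigma_{\rho_0})$ is R-bounded.
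\item[(F2)] If $A$ is $H^\infty$-sectorial and U-sectorial, then $\omega_H(A)\le\omega_U(A)$.
\item[(F3)] On a UMD space an $H^\infty$-sectorial operator is R-sectorial, and $\omega_R=\omega_H$.
\end{enumerate}

Until the end of the proof of Theorem \ref{more}, $X$ has type $p\in[1,2]$ and cotype $q\in[2,\infty]$. Implicit constants may depend on the type and cotype constants, on the angles, and on the resolvent and calculus bounds of the operators.

Suppose $A$ has an $H^\infty(\Sigma_\sigma)$-calculus and $g\in H_0^\infty(\Sigma_\sigma)$. Put $t_k=2^ks$, where $1\le s\le2$. As in \cite[Lemma 4.1]{KW}, all finite sums satisfy
\begin{equation}\label{unc}
\Big\|\sum\pm g(A/t_k)\Big\|\lesssim\sup_{z\in\Sigma_\sigma}\sum_k|g(z/t_k)|\lesssim1.
\end{equation}
Since $\sum g(A/t_k)y_k=\E(\sum\epsilon_kg(A/t_k))(\sum\epsilon_jy_j)$, we obtain
\begin{equation}\label{rad}
\Big\|\sum g(A/t_k)y_k\Big\|\lesssim\E\Big\|\sum\epsilon_ky_k\Big\|,\qquad \E\Big\|\sum\epsilon_kg(A/t_k)x\Big\|\lesssim\|x\|.
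\end{equation}
Using type and cotype and integrating over $s$ gives
\begin{equation}\label{type}
\Big\|\int_0^\infty g(A/t)y(t)\dt\Big\|\lesssim\|y\|_{L_p(dt/t;X)},\qquad\|g(A/t)x\|_{L_q(dt/t;X)}\lesssim\|x\|.
\end{equation}
Here and below $\int_0^\infty$ is the strong limit of $\int_{1/n}^n$.

Put $\psi_t(z)=(2/\pi)^{1/8}\exp(-\frac12\log^2(z/t))$ and $\varphi_t=\psi_t^2$. These functions decay faster than every power on $\Sigma_\pi$, and $\int_0^\infty\varphi_t(z)^2\,dt/t=1$. Hence
\begin{equation}\label{repr}
x=\int_0^\infty\varphi_t(A)^2x\dt,\qquad x\in X.
\end{equation}
For $x$ in the domain and the range of $A$ we have
\begin{equation}\label{tail}
\|\psi_t(A)x\|\lesssim\min(t,t^{-1})(\|Ax\|+\|A^{-1}x\|).
\end{equation}
For a function $c\ge0$ on $(0,\infty)$ we set
$$\tilde c(t)=\int_0^\infty\Big(\frac t\tau+\frac\tau t\Big)\psi_t(\tau)c(\tau)\frac{d\tau}\tau.$$
By Young's inequality, $\|\tilde c\|_r\lesssim\|c\|_r$ in $L_r(dt/t)$.

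Now let $\sigma<\alpha<\rho$ and $\Gamma=\Gamma_\alpha$. If $G:\Sigma_\rho\to\mathcal L(X)$ is analytic with power decay at $0$ and $\infty$, define
$$G(A)=\oint_\Gamma G(z)R_z\,dz,\qquad G^\sharp(A)=\oint_\Gamma R_zG(z)\,dz.$$
For scalar $g\in H_0^\infty(\Sigma_\rho)$ we have $(Gg)(A)=G(A)g(A)$ and $(Gg)^\sharp(A)=g(A)G^\sharp(A)$. Indeed, the usual proof by the resolvent equation never moves $G$ past a resolvent.

\begin{Lem}\label{sandwich}
Let $F:\Sigma_\rho\to\mathcal L(X)$ be analytic, with U-bounded range and constant $U$. Then the integrals
$$\int_0^\infty\varphi_t(A)\,(\varphi_tF)(A)\dt,\qquad\int_0^\infty(\varphi_tF)^\sharp(A)\,\varphi_t(A)\dt$$
converge strongly, and all their truncations have norm $\lesssim U$.
\end{Lem}

\begin{proof}
For $w\in\Gamma$ put $h_w(\zeta)=\psi_1(\zeta)/(w-\zeta)$, so that $|h_w|\lesssim|\psi_1|/|w|$ on $\Sigma_\sigma$. Then
$$(\varphi_tF)(A)=(\psi_tF)(A)\psi_t(A)=\oint_\Gamma\psi_1(w)F(tw)h_w(A/t)\,dw.$$
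By U-boundedness and \eqref{unc},
$$\sum_k|\langle F(t_kw)h_w(A/t_k)x,\varphi_{t_k}(A)^*x^*\rangle|\lesssim U|w|^{-1}\|x\|\|x^*\|.$$
Integrating over $w$ and $s$ bounds the truncations of the first integral. It converges on a dense set by \eqref{tail}, and hence everywhere. The second is treated in the same way, since $(\varphi_tF)^\sharp(A)=\oint_\Gamma\psi_1(w)h_w(A/t)F(tw)\,dw$.
\end{proof}

\section{Functional calculus outside the commutant}\label{calculus}

Suppose $S$ is bounded and $a+T$, $b+T$ are invertible. Put $V=(b+T)(a+T)^{-1}$. The identity $[S,V]=-V[S,V^{-1}]V$ then gives
\begin{equation}\label{move}
[S,(a+T)^{-1}]=V[S,(b+T)^{-1}]V.
\end{equation}

\begin{Thm}\label{multiplier}
Suppose $A$ has an $H^\infty(\Sigma_\sigma)$-calculus and $\rho>\sigma$. Let $F:\Sigma_\rho\to\mathcal L(X)$ be analytic, with U-bounded range and constant $U$. Assume that
$$\big\|[F(z),|z|(|z|+A)^{-1}]\big\|\le c(|z|),\qquad z\in\Sigma_\rho,$$
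where $c\in L_{q'}(dt/t)$. Then there is a unique bounded operator $F(A)$ with $F(A)g(A)=(Fg)(A)$ for all $g\in H_0^\infty(\Sigma_\rho)$, and
$$\|F(A)\|\lesssim U+\|c\|_{q'}.$$
\end{Thm}

{\it Remark.} The case $c=0$ is \cite[Theorem 4.4]{KW}.

\begin{proof}
Let $T_n=\int_{1/n}^n(\varphi_t^2F)(A)\,dt/t$. By Fubini's theorem $T_ng(A)\to(Fg)(A)$. The ranges of the operators $g(A)$ span a dense subspace, so it suffices to bound $T_n$. We have
$$(\varphi_t^2F)(A)=\varphi_t(A)(\varphi_tF)(A)+[(\psi_tF)(A),\varphi_t(A)]\,\psi_t(A),$$
and Lemma \ref{sandwich} deals with the first term. For $z,\zeta\in\Gamma$, \eqref{move} gives
$$\|[F(z),R_\zeta]\|\lesssim(1+|z|/|\zeta|)^2c(|z|)/|z|.$$
Therefore
$$[(\psi_tF)(A),\varphi_t(A)]=\oint_\Gamma\oint_\Gamma\psi_t(z)\varphi_t(\zeta)[F(z),R_\zeta]R_z\,d\zeta\,dz$$
has norm $\lesssim\tilde c(t)$. By H\"older's inequality and \eqref{type},
$$\int_0^\infty\tilde c(t)\|\psi_t(A)x\|\dt\lesssim\|c\|_{q'}\|x\|.\qedhere$$
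\end{proof}

\section{Commutator conditions}\label{comm}

Fix $\sigma,\beta>0$ with $\sigma+\beta<\pi$, and put
$$\mathcal S_A=\{a\ne0:|\arg a|\le\pi-\sigma\},\qquad\mathcal S_B=\{b\ne0:|\arg b|\le\pi-\beta\}.$$
We consider sectorial operators $A,B$ satisfying:
\begin{enumerate}
\item[(H)] $A$ has an $H^\infty(\Sigma_\sigma)$-calculus with constant $M$, $\|a(a+A)^{-1}\|\le M$ on $\mathcal S_A$, and $\{b(b+B)^{-1}:b\in\mathcal S_B\}$ is U-bounded with constant $M$.
\end{enumerate}
Let $(C,D)$ be either $(A,B)$ or $(B,A)$, and put
$$K(a,b)=[(a+C)^{-1},(b+D)^{-1}],\qquad a\in\mathcal S_C,\ b\in\mathcal S_D.$$
For a measurable function $c\ge0$ we consider the following conditions at $t>0$:
\begin{enumerate}
\item[(LT)] $\|K(t,t)(t+C)u\|\le c(t)t^{-2}\|Cu\|$ for $u\in\dom(C)$;
\item[(DG)] $K(t,t)X\subset\dom(C)$ and $\|(t+C)K(t,t)\|\le c(t)t^{-1}$.
\end{enumerate}
These are the conditions of the introduction at $\lambda=\mu=t$. Indeed $(t+C)K(t,t)=-[C,(t+D)^{-1}](t+C)^{-1}$, and for invertible $C$, \eqref{move} gives $K(t,t)(t+C)C^{-1}=C(t+C)^{-1}[C^{-1},(t+D)^{-1}]$.

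\emph{We put $r=p$ under} (LT) \emph{and $r=q'$ under} (DG). The size of $c$ is measured by
$$|c|_r=\Big(\sum_{k\in\mathbb Z}c_k^r\Big)^{1/r},\qquad c_k=\sup_{2^k\le t<2^{k+1}}c(t),$$
which dominates both $\sup c$ and $\|c\|_r$.

Our first lemma explains why the positive axis is enough.

\begin{Lem}\label{point}
Let $\varrho\ge1$. Suppose {\rm(LT)} or {\rm(DG)} holds at a point $t$ where $c(t)$ is sufficiently small, depending on $\varrho$ and $M$. Let $a\in\mathcal S_C$ and $b\in\mathcal S_D$ have moduli in $[t/\varrho,\varrho t]$. Then, respectively,
$$\|K(a,b)(a+C)u\|\lesssim c(t)t^{-2}\|Cu\|\quad\text{or}\quad\|(a+C)K(a,b)\|\lesssim c(t)t^{-1}.$$
In both cases $\|K(a,b)\|\lesssim c(t)t^{-2}$.
\end{Lem}

\begin{proof}
The last assertion follows from either of the others. By \eqref{move} we may assume $a=t$. Write $Y_b=(b+D)^{-1}$.

Assume (LT). On $\dom(C)$ put $Y_b'=(t+C)^{-1}Y_b(t+C)$ and $N_b=Y_b'-Y_b=K(t,b)(t+C)$. Both $Y_b$ and $Y_b'$ satisfy the resolvent equation, so
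$$N_b=(1+(t-b)Y_b)\,N_t\,(1+(t-b)Y_b').$$
Also $CY_b'u=Y_bCu-tN_bu$. Hence
$$\|N_bu\|\lesssim c(t)t^{-2}(\|Cu\|+t^2\|N_bu\|),$$
and the last term can be absorbed.

Assume (DG). Then $Y_t$ preserves $\dom(C)$, and
$$Y_t'':=(t+C)Y_t(t+C)^{-1}=Y_t-(t+C)K(t,t).$$
The operator $W=1+(b-t)Y_t$ has inverse $1+(t-b)Y_b$, of norm $\lesssim1$. The operator $W''=1+(b-t)Y_t''$ satisfies $\|W''-W\|\lesssim c(t)$, so it is invertible too. Since $W''=(t+C)W(t+C)^{-1}$, it follows that $W$ maps $\dom(C)$ onto itself. Thus $Y_b=Y_tW^{-1}$ preserves $\dom(C)$, and
$$(t+C)K(t,b)=Y_tW^{-1}-Y_t''(W'')^{-1}$$
has norm $\lesssim c(t)/t$.
\end{proof}

\begin{Lem}\label{stable}
Assume {\rm(H)}, and assume {\rm(LT)} or {\rm(DG)} for all $t>0$.
\begin{enumerate}
\item If $C$ is replaced by $C_\delta=C(1+\delta C)^{-1}$, $\delta>0$, the hypotheses persist, with $M$ and $c$ multiplied by a constant independent of $\delta$.
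\item Let $\max(\sigma,\beta)<\theta<\pi$, and let $\sup c$ be sufficiently small. There are $\kappa\in(0,1)$ and $\beta'\in(\beta,\pi-\sigma)$ with the following property. For $\lambda\neq0$ with $|\arg\lambda|\le\pi-\theta$, the invertible operators
$$A'=A+\kappa|\lambda|,\qquad B'=B+\lambda',\qquad\lambda'=\lambda-\kappa|\lambda|,$$
satisfy the hypotheses uniformly in $\lambda$, with $\beta'$ in place of $\beta$ and with a function $c'$ such that $|c'|_r\lesssim|c|_r$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The map $z\mapsto z/(1+\delta z)$ preserves every sector $\Sigma_\nu$, and
$$a(a+C_\delta)^{-1}=\frac{\delta a}{1+\delta a}+\frac1{1+\delta a}\,a_\delta(a_\delta+C)^{-1},\qquad a_\delta=\frac a{1+\delta a}.$$
Together with the composition rule this gives (H). By the same formula and \eqref{move}, the new commutator at $(t,t)$ is $VK(t,t)V$, where $V=(t+C)(t+(1+\delta t)C)^{-1}$ has norm $\lesssim1$. Since $V(t+C_\delta)=(t+C_\delta)V=(t+C)(1+\delta C)^{-1}$, both (LT) and (DG) persist.

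(2) Choose $\gamma$ slightly larger than $\pi-\theta$, with $\gamma<\pi-\max(\sigma,\beta)$. Choose $\kappa$ so small that $|\arg\lambda'|\le\gamma$, and choose $\beta'$ with $\max(\beta,\gamma)<\beta'<\pi-\sigma$. If $|\arg b|\le\pi-\beta'$, then $b+\lambda'\in\mathcal S_B$ and $|b+\lambda'|\approx|b|+|\lambda|$. This gives (H) for $B'$, and (H) for $A'$ is clear.

For $t>0$ the points $t+\kappa|\lambda|$ and $t+\lambda'$ have moduli comparable to $t+|\lambda|$. Also $\|Cu\|\lesssim\|C'u\|$, where $C'$ is the shifted operator. By Lemma \ref{point} we may therefore take
$$c'(t)=\text{const}\cdot\frac t{t+|\lambda|}\,c(t+|\lambda|).$$
If $2^m\le|\lambda|<2^{m+1}$, then
\begin{equation}\label{shift}
c_k'\lesssim2^{k-m}(c_m+c_{m+1})\quad(k\le m),\qquad c_k'\lesssim c_k+c_{k+1}\quad(k>m).
\end{equation}
Hence $|c'|_r\lesssim|c|_r$.
\end{proof}

\section{Sums of closed operators}\label{sums}

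\begin{Thm}\label{sumthm}
Suppose $A$ is $H^\infty$-sectorial, $B$ is U-sectorial (for instance R-sectorial), and $\omega_H(A)+\omega_U(B)<\pi$. Let $\max(\omega_H(A),\omega_U(B))<\theta<\pi$. There is $\varepsilon>0$ with the following property. If {\rm(LT)} or {\rm(DG)} holds for all $t>0$, with $C=A$ or $C=B$, and if $|c|_r\le\varepsilon$, then:
\begin{enumerate}
\item $A+B$ is closed on $\dom(A)\cap\dom(B)$, and \eqref{sum} holds;
\item $A+B$ is sectorial with $\omega(A+B)\le\theta$, and it is invertible if $A$ or $B$ is.
\end{enumerate}
The number $\varepsilon$ depends only on $\theta$, the constants in {\rm(H)}, and the type or cotype constant of $X$.
\end{Thm}

\begin{proof}
Choose $\sigma,\beta<\theta$ so that (H) holds. Let $\sigma<\alpha<\pi-\beta$, $\Gamma=\Gamma_\alpha$ and $L=A+B$. We shall also apply the steps below to pairs obtained by using Lemma \ref{stable} at most three times in succession. We take $\varepsilon$ small enough for all of these.

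Put $Q_z=(z+B)^{-1}$, $F(z)=zQ_z$ and $Z_z=[Q_z,R_z]$. Let $C_z=z-A$ if $C=A$, and $C_z=z+B$ if $C=B$. For $z\in\Gamma$, Lemma \ref{point} gives $\|Z_z\|\lesssim c(|z|)|z|^{-2}$ and, according to the case,
\begin{equation}\label{Z}
\|Z_zC_zu\|\lesssim c(|z|)|z|^{-2}\|Cu\|\quad\text{or}\quad\|C_zZ_z\|\lesssim c(|z|)|z|^{-1}.
\end{equation}
If $u\in\dom(L)$ and $f=Lu=(z+B)u-(z-A)u$, then
\begin{equation}\label{basic}
\begin{aligned}
Q_zR_zf&=R_zu-Q_zu+Z_z(z+B)u,\\
Z_z(z+B)u&=Z_z(z-A)u+Z_zf.
\end{aligned}
\end{equation}

{\it Step 1: {\rm(LT)} implies \eqref{sum}.} Multiply the first line of \eqref{basic} by $z\varphi_t(z)$ and integrate over $\Gamma$. The term $Q_zu$ disappears by Cauchy's theorem, and the term $R_zu$ gives $\varphi_t(A)Au$. By \eqref{repr},
\begin{equation}\label{Au}
Au=\int_0^\infty\varphi_t(A)(\varphi_tF)(A)f\dt-\int_0^\infty\varphi_t(A)e_t\dt,
\end{equation}
where $e_t=\oint_\Gamma z\varphi_t(z)Z_z(z+B)u\,dz$. By \eqref{Z} and \eqref{basic}, $\|e_t\|\lesssim\tilde c(t)(\|Au\|+\|f\|)$. Lemma \ref{sandwich} and \eqref{type} now give
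$$\|Au\|\lesssim\|f\|+|c|_p(\|Au\|+\|f\|).$$
For small $\varepsilon$ this yields \eqref{sum}.

{\it Step 2: if {\rm(DG)} holds and $A$ is invertible, then $L$ has a right inverse $S$ with $\|AS\|\lesssim1$.} Put $P_z=Q_zR_z$ if $C=A$, and $P_z=R_zQ_z$ if $C=B$. Since $Z_zX\subset\dom(C)$, we have $P_zX\subset\dom(L)$. Writing $L=(z+B)-(z-A)$, we find in both cases
$$LP_z=R_z-Q_z-C_zZ_z,\qquad AP_z=R_zF(z)-Q_z+E_z.$$
Here $E_z=AZ_z$ if $C=A$ and $E_z=0$ if $C=B$, so $\|E_z\|\lesssim c(|z|)/|z|$. Define
$$S_n=\int_{1/n}^n\Big(\oint_\Gamma\varphi_t(z)P_z\,dz\Big)\varphi_t(A)\dt.$$
Then
\begin{align*}
LS_n&=\int_{1/n}^n\big(\varphi_t(A)+O(\tilde c(t))\big)\varphi_t(A)\dt,\\
AS_n&=\int_{1/n}^n\big((\varphi_tF)^\sharp(A)+O(\tilde c(t))\big)\varphi_t(A)\dt,
\end{align*}
where $O(\cdot)$ refers to the operator norm. By \eqref{type},
$$\int_0^\infty\tilde c(t)\|\varphi_t(A)f\|\dt\lesssim|c|_{q'}\|f\|.$$
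So $LS_n\to1+E$ strongly, with $\|E\|\le\frac12$. By Lemma \ref{sandwich}, $AS_n$ converges strongly to an operator of norm $\lesssim1$. Thus $S_n$ has a strong limit $S_\infty$, and as $A$ and $B$ are closed, $LS_\infty=1+E$. Take $S=S_\infty(1+E)^{-1}$.

{\it Step 3: if $C$ is bounded, then $\lambda+L$ is invertible for all $\lambda>0$.} This is clear for large $\lambda$. Whenever $\lambda+L=A'+B'$ is invertible, Step 1 or Step 2 for the pair in Lemma \ref{stable}(2) gives $\|A'(\lambda+L)^{-1}\|\lesssim1$, and so $\|(\lambda+L)^{-1}\|\lesssim1/\lambda$. The set of such $\lambda$ is therefore both open and closed in $(0,\infty)$.

{\it Step 4: {\rm(DG)} implies \eqref{sum}.} Replace $C$ by $C_\delta$, and call the new pair $A^\delta,B^\delta$ and its sum $L_\delta$. By Step 3, the right inverse of $\lambda+L_\delta$ furnished by Step 2 is its inverse. Hence
$$\|(A^\delta+\kappa\lambda)u\|\lesssim\|(\lambda+L_\delta)u\|,\qquad u\in\dom(L),$$
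uniformly in $\lambda,\delta>0$. Let $\lambda,\delta\to0$.

{\it Step 5: if {\rm(LT)} holds and $A,B$ are invertible, then $L$ is onto.} By \eqref{basic}, $Z_z(z+B)u$ equals $(Z_zC_zC^{-1})Cu$, with the additional term $Z_zf$ if $C=A$. Insert this in \eqref{Au} and use $Bu=f-Au$. We obtain
\begin{equation}\label{fix}
Cu=Tf+E\,Cu,\qquad\|T\|\lesssim1,\quad\|E\|\le\tfrac12.
\end{equation}
Here $E=\pm\int_0^\infty\varphi_t(A)\oint_\Gamma z\varphi_t(z)Z_zC_zC^{-1}dz\,dt/t$. The operator $T$ is a linear combination of the identity, the first integral in Lemma \ref{sandwich}, and an integral like $E$ with $Z_z$ in place of $Z_zC_zC^{-1}$.

Let $T_\delta,E_\delta$ be the corresponding operators for $A^\delta,B^\delta$. We claim that they converge strongly to $T,E$ as $\delta\to0$. Since $C_\delta^{-1}=C^{-1}+\delta$, the inverse and the resolvents of $C_\delta$ converge in norm. By dominated convergence, so do the integrals over $1/n\le t\le n$. The tails of the integrals containing $Z_z$ are small uniformly in $\delta$, by \eqref{type} and because $\tilde c\in L_p(dt/t)$. The tails of the remaining integral are uniformly small on each $f\in\dom(A)$, by \eqref{tail}. As all the operators are uniformly bounded, the claim follows.

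Now $L_\delta$ is bounded below by Step 1, and so it is invertible by Step 3. Given $f$, let $u_\delta=L_\delta^{-1}f$. By \eqref{fix}, $C_\delta u_\delta=(1-E_\delta)^{-1}T_\delta f$ converges to some $v$. Then
$$u_\delta=(C^{-1}+\delta)C_\delta u_\delta\to u:=C^{-1}v,\qquad Du_\delta\to f-v.$$
Since $D$ is closed, $u\in\dom(L)$ and $Lu=f$.

{\it Conclusion.} We have proved \eqref{sum}, which implies that $L$ is closed. Apply Steps 1, 2, 4 and 5 to $A',B'$. For $\lambda\ne0$ with $|\arg\lambda|\le\pi-\theta$ we find that $\lambda+L$ is invertible and
\begin{equation}\label{res}
|\lambda|\|u\|+\|Au\|+\|Bu\|\lesssim\|(\lambda+L)u\|.
\end{equation}
If $A$ or $B$ is invertible, then $L$ is bounded below, and letting $\lambda\downarrow0$ shows that $L$ is invertible. It remains to see that $L$ has dense domain and range, which is part of the next lemma.
\end{proof}

From now on we take $\Gamma=\Gamma_\alpha$ with $\sigma<\alpha<\pi-\beta'$, and we put
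$$S_\lambda=\oint_{\Gamma-\kappa|\lambda|}(\lambda+\zeta+B)^{-1}R_\zeta\,d\zeta,\qquad d(t)=t\int_t^\infty c(\tau)\frac{d\tau}{\tau^2}.$$
Note that $d(t)\to0$ at $0$ and at $\infty$, and that $|d|_\ell\lesssim|c|_\ell$ for every $\ell\ge1$.

\begin{Lem}\label{approx}
In the situation of Theorem \ref{sumthm},
$$\|\lambda(\lambda+L)^{-1}-\lambda S_\lambda\|\lesssim d(|\lambda|),\qquad|\arg\lambda|\le\pi-\theta.$$
The same holds if the two resolvents in $S_\lambda$ are interchanged. Moreover $L$ has dense domain and range.
\end{Lem}

\begin{proof}
Let $f=(\lambda+L)u$. Integrate \eqref{basic} over $\Gamma$ for the pair $A',B'$, marking the corresponding operators with primes. The difference $R_z'u-Q_z'u$ is bounded and is $O(|z|^{-2})$. Inserting the factor $n/(n+z)$ and letting $n\to\infty$ shows that $\oint_\Gamma(R'_zu-Q'_zu)\,dz=u$. Thus
$$S_\lambda f-u=\oint_\Gamma Z_z'(z+B')u\,dz.$$
Put $\tau=|z|+|\lambda|$. Then $Z_z'=\pm K(a,b)$ with $|a|\approx|b|\approx\tau$, so $\|Z'_z\|\lesssim c(\tau)\tau^{-2}$. Hence $|\lambda|\int_\Gamma\|Z_z'\|\,|dz|\lesssim d(|\lambda|)$, which accounts for interchanging the resolvents. By the second line of \eqref{basic}, it also allows us to estimate either $K(a,b)(a+C)u$ or $K(a,b)(b+D)u$, as we please.

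Under (LT), the first of these has norm $\lesssim c(\tau)\tau^{-2}\|f\|$, by Lemma \ref{point} and \eqref{res}. This gives the estimate.

Under (DG), put $y=\sqrt{|\lambda|\tau}$ and $V=(y+C)(a+C)^{-1}$. Two applications of \eqref{move} give
$$K(a,b)(b+D)u=(y+D)(b+D)^{-1}(a+C)^{-1}\cdot(y+C)K(y,y)\cdot V(y+D)u.$$
By \eqref{res},
$$\|V(y+D)u\|\lesssim\frac{y^2}\tau\|u\|+\frac y\tau\|Cu\|+\|Du\|\lesssim\|f\|.$$
So $\|K(a,b)(b+D)u\|\lesssim c(y)(\tau y)^{-1}\|f\|$. Since $|\lambda|\int_{|\lambda|}^\infty c(y)(\tau y)^{-1}d\tau=2d(|\lambda|)$, the estimate follows again.

Finally, for $t>0$,
\begin{equation}\label{scaled}
tS_t=\oint_{\Gamma-\kappa}(1+w+B/t)^{-1}(w-A/t)^{-1}dw.
\end{equation}
By dominated convergence this tends strongly to the identity as $t\to\infty$, and to $0$ as $t\to0$. The same is then true of $t(t+L)^{-1}$, which gives the density assertions.
\end{proof}

After a shift, no smallness is needed.

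\begin{Cor}\label{inhom}
Let $A,B,\theta$ be as in Theorem \ref{sumthm}. Suppose that {\rm(LT)} or {\rm(DG)} holds for $t\ge1$, where in {\rm(LT)} we allow $\|Cu\|+\|u\|$ in place of $\|Cu\|$. Assume that $\sum_{k\ge0}c_k^r<\infty$. Then $A+B$ is closed on $\dom(A)\cap\dom(B)$. For large $\nu$ the operator $\nu+A+B$ is invertible and sectorial, with angle at most $\theta$.
\end{Cor}

\begin{proof}
The pair $A+2^m,B+2^m$ satisfies (H) uniformly in $m\ge0$. It satisfies (LT) or (DG) for all $t>0$, with $c'(t)=\text{const}\cdot t(t+2^m)^{-1}c(t+2^m)$. By \eqref{shift}, $|c'|_r\to0$ as $m\to\infty$, so Theorem \ref{sumthm} applies for large $m$.
\end{proof}

\begin{Thm}\label{more}
Suppose in Theorem \ref{sumthm} that $A$ and $B$ are R-sectorial, with $\omega_R(A)+\omega_R(B)<\pi$ and $\theta>\max(\omega_R(A),\omega_R(B))$. If $\varepsilon$ is small enough, then $\omega_R(A+B)\le\theta$. If in addition $B$ is $H^\infty$-sectorial and $|c|_{\min(p,q')}<\infty$, then $A+B$ is $H^\infty$-sectorial and $\omega_H(A+B)\le\theta$.
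\end{Thm}

{\it Remarks.} (1) The same statements hold for $\nu+A+B$ in Corollary \ref{inhom}, by the same shift.

(2) R-sectoriality of $A$ is automatic on spaces with the property $(\Delta)$ of \cite{KW}, in particular on UMD spaces and on spaces with property $(\alpha)$. For such spaces the commuting case of the second assertion is due to Le Merdy \cite{LeM}. In \cite{PS} it is proved, on arbitrary spaces, when $c$ has power decay and the $H^\infty$-calculus of $B$ is R-bounded.

(3) We do not know whether $\min(p,q')$ can be replaced by $r$ in the second assertion. On Hilbert spaces the two agree.

\begin{proof}
By (F2) we may take $\sigma>\omega_R(A)$ and $\beta>\omega_R(B)$. We use the preceding results with an angle slightly smaller than $\theta$. For $\zeta\in\Gamma-\kappa|\lambda|$, both $|\zeta|$ and $|\lambda+\zeta|$ are comparable to $|\zeta|+|\lambda|$. So $\lambda S_\lambda$ is a bounded average of products $(\lambda+\zeta)(\lambda+\zeta+B)^{-1}\cdot\zeta R_\zeta$, and $\{\lambda S_\lambda\}$ is R-bounded.

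Next, a sequence of operators with $\sum\|T_k\|^r<\infty$ is R-bounded. Indeed $\E\|\sum\epsilon_kT_kx_k\|$ is dominated both by $(\sum\|T_k\|^p)^{1/p}\max\|x_k\|$ and by $(\sum\|T_k\|^{q'})^{1/q'}(\sum\|x_k\|^q)^{1/q}$. Lemma \ref{approx} and (F1) now give $\omega_R(L)\le\theta$.

For the second assertion put $m(z)=2(2+z)^{-1}-(1+z)^{-1}$, which lies in $H_0^\infty$ of every sector $\Sigma_\nu$, $\nu<\pi$. Write $A_t=A/t$ and $B_t=B/t$. By Lemma \ref{approx}, \eqref{scaled} and Cauchy's theorem,
$$m(L/t)=\oint_{\Gamma-\kappa}m(w+B_t)(w-A_t)^{-1}dw+O(d(t)).$$
For $j=1,2$ we have
$$(j+w+B_t)^{-1}=\frac{(j+B_t)^{-1}}{1+w}+\frac w{1+w}(j+w+B_t)^{-1}(j-1+B_t)(j+B_t)^{-1}.$$
Hence $m(w+B_t)=(1+w)^{-1}m(B_t)+g(w)H_t(w)$, where $g(w)=w(1+w)^{-3/2}$. Here $H_t$ is analytic, and $\{(1+w)^{1/2}H_t(w)\}$ is R-bounded for $t>0$ and $w$ on or to the right of the contour. The operators $T_t=\oint_{\Gamma-\kappa}H_t(w)(w-A_t)^{-1}dw$ therefore form an R-bounded family. By Lemma \ref{point}, $[m(B_t),(1+A_t)^{-1}]=O(c(t))$. We conclude that
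$$m(L/t)=(1+A_t)^{-1}m(B_t)+T_t\,g(A_t)+O(c(t)+d(t)).$$
Starting with the resolvents interchanged, we get in the same way
$$m(L/t)=m(B_t)(1+A_t)^{-1}+g(A_t)T_t'+O(c(t)+d(t)),$$
with $\{T_t'\}$ R-bounded. Apply \eqref{rad} for $A$ and for $B$, using type $p$ for the first error term and cotype $q$ for the second. This gives
$$\E\Big\|\sum\epsilon_km(L/t_k)x\Big\|\lesssim\|x\|,\qquad\Big\|\sum m(L/t_k)y_k\Big\|\lesssim\E\Big\|\sum\epsilon_ky_k\Big\|.$$
Let $\theta'>\theta$ and $f\in H_0^\infty(\Sigma_{\theta'})$. Then $f(L)$ is a fixed multiple of
$$\int_0^\infty m(L/t)\,\big(f\,m(\cdot/t)\big)(L)\,m(L/t)\dt.$$
As $\omega_R(L)\le\theta$, the middle factors have R-bound $\lesssim\|f\|_\infty$. Thus $\|f(L)\|\lesssim\|f\|_\infty$.
\end{proof}

We turn to the Cauchy problem
\begin{equation}\label{cauchy}
u'(s)+B(s)u(s)=f(s),\quad0<s<T,\qquad u(0)=0.
\end{equation}

\begin{Thm}\label{maxreg}
Let $X$ be a UMD space of type $p_0$, let $1<p<\infty$, and put $r=\min(p,p_0)$. Let $B(s)$ be invertible sectorial operators with strongly measurable resolvents. Suppose that for some $\beta<\pi/2$ the set
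$$\{\lambda(\lambda+B(s))^{-1}:|\arg\lambda|\le\pi-\beta,\ 0<s<T\}$$
is R-bounded. Suppose also that
$$\|B(s)(t+B(s))^{-1}(B(s)^{-1}-B(s')^{-1})\|\le t^{-\gamma}\varpi(|s-s'|),\qquad t\ge1,$$
where $0<\gamma\le1$, $\varpi$ is bounded and nondecreasing, and
$$\int_0^1\Big(\frac{\varpi(h)}{h^{1-\gamma}}\Big)^r\frac{dh}h<\infty.$$
Then \eqref{cauchy} has maximal $L_p$-regularity.
\end{Thm}

\begin{proof}
The space $L_p(0,T;X)$ has type $r$. On it, $A=d/ds$ with zero initial condition has $\omega_H(A)\le\pi/2$, since $X$ is UMD. The multiplication operator $B=B(\cdot)$ has $\omega_R(B)\le\beta$, by Fubini's theorem and Kahane's inequality. Take $C=B$. Up to sign, $K(t,t)(t+B)u$ is the function
$$s\mapsto\int_0^se^{-th}B(s)(t+B(s))^{-1}\big(B(s-h)^{-1}-B(s)^{-1}\big)(Bu)(s-h)\,dh.$$
So (LT) holds for $t\ge1$ with $c(t)=t^{1-\gamma}\int_0^\infty e^{-y}\varpi(y/t)\,dy$. By Minkowski's inequality this function lies in $L_r((\frac12,\infty),dt/t)$. Since $t^{\gamma-1}c(t)$ is nonincreasing, $\sum_{k\ge0}c_k^r<\infty$. Apply Corollary \ref{inhom}, and remove the shift by multiplying by $e^{\nu s}$.
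\end{proof}

{\it Remark.} The case $\varpi(h)=h^a$, $a+\gamma>1$, is the condition of Acquistapace and Terreni \cite{AT}, treated on UMD spaces in \cite{PoS}. Bounded coercive forms on a Hilbert space, with common domain and modulus of continuity $\varpi$, satisfy our estimate with $\gamma=\frac12$, up to a constant. For $p\ge2$ we thus need only $\int_0^1\varpi(h)^2h^{-2}dh<\infty$, which is weaker than the condition $\int_0^1\varpi(h)h^{-3/2}dh<\infty$ of \cite{HO}. It is known that $\varpi(h)=h^{1/2}$ is not enough; see \cite{N}.

\section{$\ell_p$-spaces and $L_p$-spaces}\label{examples}

In this section $1<p<\infty$. The space $\ell_p$ has type $\min(p,2)$ and cotype $\max(p,2)$. So Corollary \ref{inhom} applies with $r=\min(p,2)$ under (LT), and with $r=\min(p',2)$ under (DG). Its summability condition is also necessary, in the following sense.

\begin{Thm}\label{sharp}
Choose one of {\rm(LT)} and {\rm(DG)}, and let $r$ be as above. Let $(c_k)_{k\ge0}$ be a bounded positive sequence with $\frac23\le c_{k+1}/c_k\le\frac32$ and $\sum c_k^r=\infty$. Then there are invertible operators $A,B$ on $\ell_p$, both with $\omega_H=\omega_R=0$, such that:
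\begin{enumerate}
\item the chosen condition holds for both $C=A$ and $C=B$, with $c(t)=c_k$ for $2^k\le t<2^{k+1}$, $k\ge0$;
\item $A+B$ is not closed on $\dom(A)\cap\dom(B)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $X_N$ have basis $e_0,\dots,e_N$, with the $\ell_r$-norm in the case (LT) and the $\ell_{r'}$-norm in the case (DG). Each $X_N$ is thus an $\ell_p$-space or a Hilbert space, so $(\sum_NX_N)_{\ell_p}$ is isomorphic to $\ell_p$. We define $A$ and $B$ on each $X_N$ and take direct sums. Let $Ae_j=2^je_j$, and let $v=\sum_{0<j<N}v_je_j$ with $v_j=\eta c_j$. For small $\eta>0$, independent of $N$,
\begin{equation}\label{conv}
\sum_j\frac{t\,2^j}{(t+2^j)^2}\,v_j\le c_k,\qquad2^k\le t<2^{k+1}.
\end{equation}

{\it The case {\rm(LT)}.} Put $Bx=Ax+x_0v$. Then $B=WAW^{-1}$, where $Wx=x+x_0(1-A)^{-1}v$. Both $W$ and $W^{-1}$ are bounded uniformly in $N$. We have
$$(t+B)^{-1}x=(t+A)^{-1}x-\frac{x_0}{t+1}(t+A)^{-1}v,$$
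and so, for either choice of $C$,
$$K(t,t)(t+C)u=\pm\frac{u_0}{t+1}(A-1)(t+A)^{-2}v.$$
Since $|u_0|\le\|Cu\|$, (LT) follows from \eqref{conv}. Now $u=e_0-\frac12A^{-1}v$ satisfies $\|u\|\lesssim1$, $(A+B)u=2e_0$ and $\|Au\|\ge\frac12\|v\|_r$.

{\it The case {\rm(DG)}.} Put $Bx=Ax-\langle Ax,v\rangle e_N$. Then $B=WAW^{-1}$, where
$$Wx=x+\sum_{j<N}\frac{2^jv_jx_j}{2^N-2^j}\,e_N.$$
Again $W$ and $W^{-1}$ are uniformly bounded. We have
$$(t+B)^{-1}x=(t+A)^{-1}x+\frac{\langle A(t+A)^{-1}x,v\rangle}{t+2^N}\,e_N,$$
and so, for either choice of $C$,
$$(t+C)K(t,t)x=\pm\sum_j\frac{2^jv_jx_j}{t+2^j}\Big(\frac1{t+2^j}-\frac1{t+2^N}\Big)e_N.$$
Thus (DG) follows from \eqref{conv}. Choose a unit vector $y$ with $y_N=0$ and $\langle y,v\rangle=\|v\|_r$. Then $u=A^{-1}(y+\frac12\|v\|_re_N)$ satisfies $\|u\|\lesssim1$, $(A+B)u=2y$ and $\|Au\|\ge\frac12\|v\|_r$.

In both cases the direct sums are similar to a positive diagonal operator, so $\omega_H=\omega_R=0$. If $A+B$ were closed, the closed graph theorem would give $\|Au\|\lesssim\|u\|+\|(A+B)u\|$. This is impossible, since $\|v\|_r\to\infty$ as $N\to\infty$.
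\end{proof}

{\it Remarks.} (1) Constant sequences are allowed. So the scale-invariant bounds are insufficient however small the constant, even on Hilbert space.

(2) Theorem \ref{multiplier} is sharp as well. On $\ell_q$, $2\le q<\infty$, let $Ae_j=2^je_j$ for $j\ge0$. Take $(c_k)$ as above with $\sum c_k^{q'}=\infty$, and put
$$F(z)x=\sum_j\frac{2^jz}{(2^j+z)^2}\,c_jx_j\,e_0.$$
Then $\|F(z)\|\lesssim c_k$ for $|z|\approx2^k\ge1$, and $\|F(z)\|\lesssim|z|$ near $0$. The commutators obey the same bounds. The range of $F$ is U-bounded, because
$$\sum|\langle F(z_k)x_k,x_k^*\rangle|\lesssim\max\|x_k\|\sum|\langle e_0,x_k^*\rangle|.$$
But $F(A)e_j=\frac14c_je_0$ does not define a bounded operator.

\medskip
We come finally to the angles. Our construction is a variant of Zabczyk's device \cite{Z} of placing nilpotent blocks at widely separated points. Here the blocks are uniformly quasinilpotent, but the norm of $\ell_p(\ell_2)$ couples them so that their sum has positive spectral radius.

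\begin{Thm}\label{angle}
Let $p\ne2$ and $0<\theta<\pi$.
\begin{enumerate}
\item There is an $H^\infty$-sectorial operator $A$ on $L_p(0,1)$ with $\omega(A)=0$ and $\omega_H(A)=\omega_R(A)=\theta$.
\item There are commuting $H^\infty$-sectorial operators $A,B$ on $L_p(0,1)$ with $\omega(A)=\omega(B)=0$ and $\omega_H(A)=\omega_R(B)=\pi/2$, such that $A+B$ is not closed.
\end{enumerate}
\end{Thm}

\begin{proof}
The space $\ell_p(\ell_2)$ is isomorphic to a complemented subspace of $L_p$, and we can extend operators by the identity on the complement. So it is enough to work on $\ell_p(\ell_2)$.

Let $\mathcal T$ be the tree of finite sequences $\tau=(\tau_1,\dots,\tau_n)$, $n\ge0$, of integers with $1\le\tau_j\le j$. Let $I$ be the countable set of infinite sequences $\iota$ of this kind which are eventually equal to $1$. Put $X=\ell_p(\mathcal T;\ell_2(I))$, with unit vectors $e_{\tau,\iota}$. Let $X_\iota$ be the closed span of $\{e_{\tau,\iota}:\tau\in\mathcal T\}$; it is isometric to $\ell_p$. We first construct an operator $N$ which leaves each $X_\iota$ invariant and satisfies
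\begin{equation}\label{Nprop}
\|N\|=\theta,\quad\{|z|=\theta\}\subset\operatorname{sp}(N),\quad\|N^n|_{X_\iota}\|\le\theta^n(n!)^{-|1/p-1/2|}.
\end{equation}
By duality we may assume $p<2$. For $\tau$ of length $n-1$ put
$$Ne_{\tau,\iota}=w_n\,e_{(\tau,\iota_n),\iota},\qquad w_n=\theta\,n^{1/2-1/p}.$$
Thus $N$ splits the vector $h\in\ell_2(I)$ at the node $\tau$ into $n$ disjoint pieces $h_a$, and places $w_nh_a$ at the successor $(\tau,a)$. Since $\sum_a\|h_a\|^p\le n^{1-p/2}\|h\|^p$, we have $\|N\|\le\theta$. Let $x$ be supported at the root, and constant on the $n!$ sequences with $\iota_j=1$ for $j>n$. Then $\|N^nx\|=\theta^n\|x\|$, so the spectral radius is $\theta$. If $|\zeta|=1$, multiplying level $n$ by $\zeta^n$ shows that $N$ is similar to $\zeta N$. This gives the statement about the spectrum. On $X_\iota$ the operator $N^n$ sends distinct unit vectors to multiples of distinct unit vectors, with factors at most $w_1\cdots w_n$. This proves \eqref{Nprop}.

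Let $k:I\to\mathbb N$ be a bijection, and let $\Lambda$ be multiplication by $e^{k(\iota)}$. It commutes with $N$. Put $A=\Lambda e^N$, a closed, densely defined and invertible operator. Its restriction to $X_\iota$ is bounded, with spectrum $\{e^{k(\iota)}\}$. If $f$ is analytic near the positive axis and $g=f\circ\exp$, then on each $X_\iota$
\begin{equation}\label{taylor}
f(A)=\sum_{n\ge0}\frac{g^{(n)}(k(\iota))}{n!}N^n.
\end{equation}
Note that multiplication by a bounded function of $\iota$ has norm on $X$ equal to its supremum.

{\it The angle $\omega(A)$ is $0$.} Let $f(z)=\lambda/(\lambda-z)$ with $|\arg\lambda|\ge2\eta>0$. If $|k(\iota)-\log|\lambda||\ge\theta+2$, then $|g|\le2$ on the disc of radius $\theta+1$ about $k(\iota)$. By Cauchy's estimates, on the closed span of all these $X_\iota$ the series \eqref{taylor} has norm at most $2\sum_n(\theta/(\theta+1))^n$. There are at most $2\theta+5$ other indices. For each of them we use that $g$ is bounded on $|\operatorname{Im}w|\le\eta$, with a bound depending only on $\eta$. By \eqref{Nprop} the norm on $X_\iota$ is at most a multiple of
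$$\sum_n(\theta/\eta)^n(n!)^{-|1/p-1/2|}<\infty.$$
Hence \eqref{taylor} defines an operator on $X$ whose norm is bounded in terms of $\eta$. The $X_\iota$ span a core for $A$, so this operator is $\lambda(\lambda-A)^{-1}$.

{\it The angle $\omega_H(A)$ is $\theta$.} If $\theta<\sigma<\pi$ and $f\in H_0^\infty(\Sigma_\sigma)$, then \eqref{taylor} and Cauchy's estimates give $\|f(A)\|\le\|f\|_\infty\sum_n(\theta/\sigma)^n$. On the other hand $A^{is}=\Lambda^{is}e^{isN}$, where $\Lambda^{is}$ is an isometry. By \eqref{Nprop}, $\|A^{is}\|\ge e^{\theta|s|}$, which rules out an $H^\infty(\Sigma_\sigma)$-calculus for $\sigma<\theta$. With (F3) this proves (1).

For (2) take $\theta=\pi/2$ and $B=\Lambda e^{-N}$. Since $-N$ also satisfies \eqref{Nprop}, $B$ has the same angles as $A$. On $\dom(\Lambda)$ we have $A+B=2\Lambda\cosh N$. By \eqref{Nprop}, its restriction to $X_\iota$ has an inverse of norm $\lesssim e^{-k(\iota)}$. These norms are summable, so $\|u\|\lesssim\|(A+B)u\|$. If $A+B$ were closed, it would follow that $\|\Lambda u\|\lesssim\|(A+B)u\|$, and $\cosh N$ would be bounded below. But $i\pi/2$ is a boundary point of the spectrum of $N$, hence an approximate eigenvalue, and $\cosh(i\pi/2)=0$.
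\end{proof}

\end{document}
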